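\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title{\bf Gribov copies of interacting gauge fields and the zero-energy eigenstates in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The zero-energy eigenstates of the 2-dimensional potentials $V_a(\rho)=-a^2g_a\rho^{2(a-1)}$ are realized, for every $a\neq0$ and $N\geq2$, as Faddeev--Popov zero modes of a real SU($N$) gauge field whose magnetic field is $-V_a$. We prove that this gauge freedom survives at the nonlinear level, and that it does so for every gauge field. For any smooth SU($N$) field on any non-compact Riemann surface, a transformation to the Landau gauge near a compact set without holes can be approximated by global ones. Consequently every zero mode, whatever its growth, is tangent to exact Gribov copies. No flatness, smallness or symmetry of the field is assumed. The proof uses a boundary layer governed by the potential $V_b$ with large $b$. The cases $a=1$, $1/2$ and $3/2$ are also discussed.
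\end{abstract}

It is known that the Schr\"odinger equations
\begin{equation}
[-\triangle+V_a(\rho)]\psi=0,\qquad V_a(\rho)=-a^2g_a\rho^{2(a-1)}\quad(a\neq0,\ g_a>0),
\label{S}
\end{equation}
with $\rho=|z|$ and $z=x+iy$, have infinitely many independent solutions~\cite{ks}. Let us recall the reason. In the variables $u+iv=z^a$ they become
\begin{equation}
(\triangle_a+k^2)\psi=0,\qquad \triangle_a=\partial_u^2+\partial_v^2,\qquad k=\sqrt{g_a},
\label{H}
\end{equation}
which has solutions of the form $f_n(u,v)e^{\pm iku}$, with polynomials $f_n$ of every degree. Kobayashi~\cite{k} proposed that this degeneracy is a gauge freedom. He associated the cases $a=1/2$, $3/2$ and $N/2$ with the groups U(1), SU(3) and SU($N$). His gauge potentials, however, are complex gradients with vanishing field strength, and the non-Abelian groups are inferred from the shapes of flow lines. In this letter we ask whether the degeneracy is an exact gauge freedom of a real non-Abelian field with non-zero field strength.

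Let us first fix the setting. Let $\Sigma$ be a connected non-compact Riemann surface and $A$ a smooth 1-form with values in the anti-Hermitian traceless $N\times N$ matrices. We write $F=dA+A\wedge A$ and $A^U=U^{-1}AU+U^{-1}dU$. Cuts are allowed in the following sense. We fix a homomorphism $\Omega:\pi_1(\Sigma)\to{\rm SU}(N)$, and all fields, including $U$, are conjugated by $\Omega$ when continued around a loop. The Landau condition
\begin{equation}
\dv A^U=0
\label{L}
\end{equation}
is conformally invariant. If $\dv A=0$, the fields $A^U$ obeying Eq.~\eqref{L} are the Gribov copies of $A$~\cite{gribov}. The linearization of Eq.~\eqref{L} at $U=1$ is the Faddeev--Popov operator $L_A\chi=\dv(d\chi+[A,\chi])$.

Take $T_1,T_2,T_3\in{\rm su}(N)$, non-zero, with $[T_1,T_2]=T_3$ and cyclic permutations. Consider
\begin{equation}
A=k(T_1du+T_2dv),\qquad F=-V_a(\rho)\,T_3\,dx\wedge dy.
\label{A}
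\end{equation}
For $a=1$ this is a constant non-commuting potential of the kind studied in Ref.~\cite{bw}. We have $\dv A=0$, and in the $uv$ plane $L_A\chi=\triangle_a\chi+k[T_1,\partial_u\chi]+k[T_2,\partial_v\chi]$. For a real function $\psi$ put
\begin{equation}
\chi_\psi=\psi T_3+k^{-1}(\partial_v\psi\,T_1-\partial_u\psi\,T_2).
\label{chi}
\end{equation}
Substitution gives
\begin{equation}
L_A\chi_\psi=k^{-1}(T_1\partial_v-T_2\partial_u)(\triangle_a+k^2)\psi .
\end{equation}
Thus the real and imaginary parts of every zero-energy state give zero modes. One turn around the origin conjugates both $A$ and $\chi_\psi$ by $e^{2\pi aT_3}$. We take for $\Sigma$ the punctured plane, or a covering of it on which $\psi$ is single-valued. When $a$ is a positive integer and $\psi$ is a smooth function of $u$ and $v$, we may take the whole plane. Note that $d\chi_\psi+[A,\chi_\psi]\neq0$ for $\psi\neq0$. Otherwise $[F,\chi_\psi]=0$, so $\psi$ would be constant, and Eq.~\eqref{H} would force $\psi=0$.

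A zero mode solves Eq.~\eqref{L} only to first order. Zero modes have been constructed in many special backgrounds~\cite{henyey,maas,capri,dudal}, and finite copies near the Gribov horizon have been studied by bifurcation theory~\cite{baal}. For flat $A$, Eq.~\eqref{L} is the harmonic map equation, to which loop group methods apply~\cite{uhl,dpw}. Lemaire and Wood showed that Jacobi fields along harmonic maps can be integrated near each point~\cite{lw1}, but not always globally for maps $S^2\to{\rm SU}(2)$~\cite{lw2}. Approximation by global solutions is classical for linear elliptic equations~\cite{lax}. Nonlinear versions are known for instantons~\cite{don}, pseudo-holomorphic maps~\cite{gournay}, minimal surfaces~\cite{afl} and the $p$-Laplacian~\cite{plap}. We know of no such result for Eq.~\eqref{L} with $F\neq0$, where the loop group representation is lost. We shall prove the following two statements.

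\begin{quote}
{\bf (I)} {\it Let $A$ be any smooth {\rm SU($N$)} field on $\Sigma$. Let $K\subset\Sigma$ be a compact set such that $\Sigma\setminus K$ has no relatively compact component. Every smooth {\rm SU($N$)}-valued solution of Eq.~\eqref{L} near $K$ can be approximated on $K$, with any number of derivatives, by smooth {\rm SU($N$)}-valued solutions on the whole of $\Sigma$.}

{\bf (II)} {\it Let $\dv A=0$, and let $\chi$ be any smooth {\rm su($N$)}-valued solution of $L_A\chi=0$ on $\Sigma$. For small $s>0$ there are smooth solutions $U_s$ of Eq.~\eqref{L} on $\Sigma$ such that $(U_s-1)/s\to\chi$ as $s\to0$, with all derivatives, on every compact set.}
\end{quote}

In particular, for the field~\eqref{A}, every zero-energy state is tangent to exact non-trivial Gribov copies.

The main difficulty is to continue a solution across an annulus of given width, on which $F$ may be large. We shall add a diagonal field $\propto d(z^b)$ which is negligible inside the annulus' inner boundary and very large beyond it. The off-diagonal components then obey the zero-energy equation for $V_b$, and their self-interaction becomes small as $b\to\infty$. This reduces the problem for U($N$) to that for ${\rm U}(1)\times{\rm U}(N-1)$.

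Let us write the annulus as $Z=[0,\ell]\times S^1$, with $\zeta=t+i\varphi$, $2\partial=\partial_t-i\partial_\varphi$ and $2\db=\partial_t+i\partial_\varphi$. An anti-Hermitian 1-form can be written as $B=P\,d\zeta-P^*d\bar\zeta$, with $P=\frac12(B_t-iB_\varphi)$. Then $\db P+\frac12[P,P^*]=\frac14(\dv B-iF^B_{t\varphi})$, where $F^B$ is the field strength of $B$. We shall therefore study
\begin{equation}
\db P+\tfrac12[P,P^*]=f
\label{P}
\end{equation}
for an arbitrary bounded complex matrix function $f$.

We diagonalize $\Omega$ along $S^1$. Each matrix entry then has a Fourier series whose frequencies $n$ lie in a translate of $\mathbb Z$. For a matrix function $x$ on $S^1$, let $|x|_1$ be the sum of the moduli of all Fourier coefficients of all entries. This norm is submultiplicative. We write $\|\cdot\|_2$ for the $L^2(Z)$ norm and $\|\cdot\|_\infty$ for the supremum of the moduli of the entries.

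\medskip

Let us start with the linear problem. Fix $0<\eta\leq1/2$, let $b$ be a large even integer, and put $M(t)=b\eta e^{bt}$. We consider
\begin{equation}
{\cal D}\Psi=(2\db\Psi_1+M\Psi_2,\ 2\partial\Psi_2-M\Psi_1)=S.
\label{D}
\end{equation}
If $S=0$, then $e^{-b\zeta/2}\Psi_1$ is a zero-energy state of $V_b$, with $g_b=\eta^2$ and $z=e^\zeta$. In the following estimates the positive constants $C$ and $c$ may depend on $\ell$, $\eta$ and $N$, but not on $b$ or $n$. The mode of real frequency $n$ obeys
\[
\partial_t\Psi=(n\sigma_3-iM\sigma_2)\Psi+S ,
\]
where $\sigma_i$ are the Pauli matrices. We solve this on $t\geq0$, extending $S$ by zero. Put $\nu=n/b$ and $r=\eta e^{bt}$. For an integer $l$ with $|\nu-l|\leq1$, let $G^l_n(t,t')$ be the Green kernel for the following conditions.
\hfil\break
(1) For $|l|\leq3$ we take $\Psi(0)=0$.
\hfil\break
(2) For $l\geq4$ we take $\Psi_2(0)=0$, and $\Psi_1=0$ at $r=r_l=l-2l^{1/3}$. Note that $r_l>\eta$.
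\hfil\break
(3) For $l\leq-4$ we use the symmetry $(\Psi_1,\Psi_2,n)\to(\Psi_2,-\Psi_1,-n)$.

The kernels $G_n=\sum_l(1-|\nu-l|)_+G_n^l$ define a right inverse $G$ of ${\cal D}$. Define $t_n$ by $M(t_n)=|n|/2$, and put
\[
d_n(t,t')=|n|\,|\min(t,t_n)-\min(t',t_n)|,\qquad
\omega_n(t)^4=1+\frac{|\nu|}{\big|r-|\nu|\big|+|\nu|^{1/3}},
\]
with $d_0=0$, $\omega_0=1$ and $t_0=-\infty$. We claim that $G_n$ and $b\,\partial_nG_n$ are bounded by a constant times
\begin{equation}
\omega_n(t)\,\omega_n(t')\,e^{-d_n(t,t')/5}\;{\bf 1}\{t'\leq\max(t,t_n+1/b)\}.
\label{K}
\end{equation}

The proof is of Liouville--Green type~\cite{olver}. We may take $\nu\geq0$, and a dot denotes $d/ds$ with $s=bt$. For a real homogeneous solution, $\Psi_\pm=\Psi_1\pm\Psi_2$ obey $\dot\Psi_\pm=(\nu\pm r)\Psi_\mp$. Put $X_\pm=\varpi^{\mp1}\Psi_\pm$, where the weight $\varpi$ will be comparable to $\omega_n$.

For $r\geq\nu+\nu^{1/3}$ take $\varpi^4=(r+\nu)/(r-\nu)$ and $\mu=\frac12r\nu(r^2-\nu^2)^{-3/2}$. Here $\mu$ decreases from at most $1/2$ to $0$, and
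\[
\frac{d}{ds}\left(X_+^2+X_-^2+2\mu X_+X_-\right)=2\dot\mu X_+X_- .
\]
Hence $|X|$ changes by at most a bounded factor. For $l\geq4$ and $r_l\leq r\leq\nu+\nu^{1/3}$ take $\varpi=\nu^{1/6}$. The equation for $X$ has coefficients $O(\nu^{2/3})$ on an $s$-interval of length $O(\nu^{-2/3})$, so the same conclusion holds. The propagator is therefore bounded by $C\omega_n(t)\omega_n(t')$ on $r\geq r_l$. For $|l|\leq3$ it is bounded on all of $t\geq0$, by Gronwall's inequality on $r\leq8$ and the above estimate on $r\geq8$.

For $l\geq4$ and $r\leq r_l$ we have $\nu-r\geq l^{1/3}$. Put $\kappa=\sqrt{\nu^2-r^2}$ and $\varpi^4=\nu/(\nu-r)$, so that $0\leq\dot\varpi/\varpi\leq\kappa/2$. Let ${\sf u}$ and ${\sf v}$ be the homogeneous solutions with ${\sf u}=(1,0)$ at $t=0$ and ${\sf v}=(0,1)$ at $r=r_l$. The ratios $\alpha={\sf u}_2/{\sf u}_1$ and $\varrho={\sf v}_1/{\sf v}_2$ obey
\[
\dot\alpha=r(1+\alpha^2)-2\nu\alpha,\qquad \dot\varrho=2\nu\varrho-r(1+\varrho^2).
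\]
By comparison, $0\leq\alpha\leq r/(\nu+\kappa)$ and $0\leq\varrho\leq1$. Hence $\dot{\sf u}_1/{\sf u}_1=\nu-r\alpha\geq\kappa$ and $1-\alpha\varrho\geq1/(2\varpi^2)$. The Wronskian ${\sf u}_1{\sf v}_2(1-\alpha\varrho)$ is constant. Let $s_<$ and $s_>$ be the smaller and the larger of the two arguments of the kernel, and evaluate the Wronskian at $s_>$. We obtain
\[
|G^l_n|\leq\frac{C\,{\sf u}_1(s_<)}{{\sf u}_1(s_>)\,(1-\alpha\varrho)(s_>)}
\leq C\varpi(s_<)\varpi(s_>)\exp\Big(-\frac12\int_{s_<}^{s_>}\kappa\,ds\Big).
\]
At $r=r_l$ we have $\varrho=0$, so the first inequality gives $|G_n^l|\leq C\exp(-\int\kappa\,ds)$ there. Continuing with the propagator costs a factor $C\varpi|_{r=r_l}\,\omega_n(t)$, and half of the exponent converts $\varpi|_{r=r_l}$ into $\varpi(s')$. A source beyond $r_l$ is simply propagated forward.

Now $\kappa\geq4\nu/5$ for $r\leq\nu/2$, and $r_l\geq\nu/2$ for all large $l$. For the remaining finitely many $l$, $d_n$ is bounded. We have thus proved the bound~\eqref{K} for $G_n^l$, even with $2d_n/5$ in the exponent. The equation for $\varrho$ also gives
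\begin{equation}
0\leq\varrho(0)\leq2\eta\int_0^\infty e^{(1-2\nu)s}ds\leq\eta .
\label{refl}
\end{equation}

For the derivative we use
\[
\partial_nG_n^l(t,t')=\int_0^\infty G_n^l(t,t'')\,\sigma_3\,G_n^l(t'',t')\,dt''
\]
and split the integral at $t^+=\max(t_n,0)+2/b$. Below $t^+$ we use the triangle inequality for $d_n$, together with $\int_0^{t^+}\omega_n(t'')^2e^{-d_n(t,t'')/5}dt''\leq C/b$. Above $t^+$ only $t'\leq t''\leq t$ contributes. There $\omega_n(t'')\leq C$, and
\[
\partial_{t''}\Big(G_n^l\frac{\sigma_1}{M}G_n^l\Big)
=G_n^l\Big(2\sigma_3+\frac{n[\sigma_1,\sigma_3]-b\sigma_1}{M}\Big)G_n^l .
\]
Since $1/M\leq C/b$ and $\int_{t^+}^\infty(|n|+b)M^{-1}dt\leq C/b$, this part also gains the factor $1/b$. The weights $(1-|\nu-l|)_+$ have $n$-derivatives of size at most $1/b$, so the claim follows.

\medskip

Let us now introduce the norms. Let $I_0=\{|n|\leq b\}$ and $I_j=\{2^{j-1}b<|n|\leq2^jb\}$, and let $S_{(j)}$ be the part of $S$ with frequencies in $I_j$. We put
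\begin{gather*}
\|S\|_Y=\sum_{j\geq0}(2^jb)^{1/2}\|S_{(j)}\|_2,\qquad
\|S\|_{(\lambda)}=\|e^{-\lambda t}S\|_Y+\|e^{-\lambda t}S\|_\infty,\\
\langle S\rangle_\delta=\int_0^\delta\|S(t,\varphi+h)-S(t,\varphi)\|_2\,h^{-3/2}dh .
\end{gather*}
By Parseval's formula, $\|S\|_Y$ is equivalent to $b^{1/2}\|S\|_2+\langle S\rangle_{1/b}$, with absolute constants. Hence
\begin{equation}
\|\gamma S\|_{(\lambda)}\leq C\big(\|\gamma\|_\infty+\langle\gamma\rangle_{1/b}\big)\|S\|_{(\lambda)} .
\label{prod}
\end{equation}
Multiplication by $e^{i\theta\varphi}$ with $|\theta|\leq b$ is also uniformly bounded in these norms.

The definition of $\omega_n$ gives $\int_0^\ell\omega_n^3dt\leq C$, and $\sum_{|n|\leq n_0}\omega_n(t)^2\leq Cn_0$ for $n_0\geq b\eta$. By the Schwarz inequality,
\begin{equation}
|\Psi_n(t)|\leq c_n\omega_n(t)\quad\Longrightarrow\quad
\|\Psi\|_{(0)}\leq C\sum_j(2^jb)^{1/2}\Big(\sum_{n\in I_j}c_n^2\Big)^{1/2}.
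\label{env}
\end{equation}
Let $H$ be any operator that acts on each mode by a kernel bounded by~\eqref{K}. For $\lambda\geq1$ and $b\geq C\lambda$ we have
\begin{align}
\|HS\|_{(\lambda)}&\leq C\lambda^{-1/6}\|S\|_{(\lambda)},\label{a}\\
\|H(M^{-1/2}f)\|_{(0)}&\leq C\sup_t\|f(t)\|_{L^2(S^1)},\label{b}\\
\|H(b^{-1/2}x\,\delta_0)\|_{(0)}&\leq C\big(\|x\|_{L^2(S^1)}+b^{-1/2}|x|_1\big),\label{c}\\
|(HS)(0)|_1&\leq Cb^{-1/2}\|S\|_\infty .\label{d}
\end{align}
Here $\delta_0$ is a unit source at $t'=0^+$.

To see Eq.~\eqref{a}, note that for $t'>t$ the support condition in~\eqref{K} implies $d_n\geq2b\eta(t'-t)-1$. The kernel multiplied by $e^{-\lambda(t-t')}$ is therefore at most $C\omega_n(t)\omega_n(t')e^{-\lambda|t-t'|}$. By H\"older's inequality with exponents $3,6,2$, we may apply Eq.~\eqref{env} to $e^{-\lambda t}HS$ with $c_n=C\lambda^{-1/6}\|e^{-\lambda t}S_n\|_2$.

For Eqs.~\eqref{b} and~\eqref{c} we split the kernel into two parts.
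\hfil\break
(1) The part with $t,t'\leq t_n$ occurs only for $|n|\geq2b\eta$ and is at most $Ce^{-|n||t-t'|/5}$. It has norm at most $C/|n|$ on $L^2(dt)$, and it maps $\delta_0$ to a function of $L^2$ norm at most $C|n|^{-1/2}$. This gives the bounds on the $Y$ norms, since $\sum_j\|x_{(j)}\|_{L^2}\leq|x|_1$. The bound on the supremum in Eq.~\eqref{c} is immediate. That in Eq.~\eqref{b} follows from the Schwarz inequality in $n$ and
\begin{equation}
\sum_{|n|\geq2b\eta}e^{-2|n|h/5}\leq Ch^{-1}e^{-cbh}\qquad(0<h\leq\ell).
\label{sum}
\end{equation}
(2) The rest occurs only for $t_n<\ell$, that is, in $O(b)$ of the sets $I_j$. It is at most $C\omega_n(t)\tilde\omega_n(t')$, where $\tilde\omega_n(t')=\omega_n(t')e^{-|n|(t_n-t')_+/5}$. Integrating separately below and above $t_n$, we find
\[
\int_0^\ell\frac{\tilde\omega_n^2}{M}\,dt\leq\frac{C}{b(|n|+b)},\qquad \tilde\omega_n(0)\leq Ce^{-|\nu|/5}.
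\]
Equation~\eqref{env} then gives the bound $Cb^{-1/2}\sum_j\|f_{(j)}\|_2\leq C\|f\|_2$ in Eq.~\eqref{b}, where the sum has $O(b)$ terms. It gives the bound $C\|x\|_{L^2}$ in Eq.~\eqref{c}.

For Eq.~\eqref{d} it suffices to show that $\sum_n|H_n(0,t')|^2\leq Ce^{-cbt'}/t'$, because the square root of the right-hand side has integral $O(b^{-1/2})$. The modes with $t_n\geq t'$ are covered by Eq.~\eqref{sum}. The other contributing modes have $t'-1/b\leq t_n<t'$. Their sum is at most $CM(t')e^{-cM(t')(t'-1/b)_+}$, which obeys the same bound.

We can now state the linear result. Its main point is the smallness of $\|\Psi\|_\infty$.

\begin{quote}
{\bf (A)} {\it Fix $R$ and $\Lambda$. Let ${\cal V}$ be multiplication by a complex matrix function, with $\|{\cal V}\|_\infty\leq R$ and $\|{\cal V}S\|_{(\lambda)}\leq R\|S\|_{(\lambda)}$ for all $\lambda\geq0$. Let $\|f\|_\infty\leq\Lambda$. Let $x=(x_1,x_2)$ satisfy $|x|_1\leq\Lambda$, where $x_1$ has only frequencies $\leq0$ and $x_2$ has only frequencies $\geq0$. For large $b$ the equation
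\[
\Psi=G({\cal V}\Psi+M^{-1/2}f+b^{-1/2}x\,\delta_0)
\]
has a unique solution with $\|\Psi\|_{(0)}<\infty$. It solves ${\cal D}\Psi={\cal V}\Psi+M^{-1/2}f$, and
\begin{equation}
\|\Psi\|_Y\leq C,\quad\|\Psi\|_\infty\leq Cb^{-1/3},\quad
|b^{1/2}\Psi(0)-x|_1\leq\eta|x|_1+Cb^{-1/3},
\label{lin}
\end{equation}
where $C$ may also depend on $R$ and $\Lambda$. For fixed $b$, $\Psi$ is continuous in the norm $\sup_t|\Psi(t)|_1$ as a function of $x$ in the norm $|\cdot|_1$ and of $({\cal V},f)$ in the weak $L^2$ topology.}
\end{quote}

Indeed, by Eq.~\eqref{a} we can fix $\lambda$, independently of $b$, so that $G{\cal V}$ has norm at most $1/2$ for $\|\cdot\|_{(\lambda)}$. Equations~\eqref{b} and~\eqref{c} then give existence, uniqueness and $\|\Psi\|_{(0)}\leq C$.

To estimate $\Psi$ at an angle $\varphi_0$, put $D=J^{-1}\sum_{j=1}^Je^{ij(\varphi-\varphi_0)}$ with $J\leq b$. Then $D(\varphi_0)=1$, $|D|_1=1$ and $\|D\|_{L^2}=J^{-1/2}$. If $G'$ denotes the operator with kernels $\partial_nG_n$, we have
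\[
[G,e^{ij\varphi}]=e^{ij\varphi}\int_0^je^{-i\theta\varphi}G'e^{i\theta\varphi}d\theta .
\]
Apply Eqs.~\eqref{a}--\eqref{c} with $H=bG'$. They show that $[D,G]$ maps the total source to a function of norm $O(J/b)$. Since $D$ commutes with ${\cal V}$,
\[
D\Psi=G{\cal V}D\Psi+G(M^{-1/2}Df+b^{-1/2}Dx\,\delta_0)+O(J/b).
\]
Hence $\|D\Psi\|_{(\lambda)}\leq C(J^{-1/2}+b^{-1/2}+J/b)$. The choice $J=\lfloor b^{2/3}\rfloor$ gives the second bound in Eq.~\eqref{lin}.

For the third bound we use Eq.~\eqref{d} and the response to $\delta_0$. At $t=0^+$ this response reproduces the data exactly for $|l|\leq3$. For $l\geq4$ it sends $(0,1)$ to $(\varrho(0),1)$, so Eq.~\eqref{refl} applies. The case $l\leq-4$ is symmetric.

Finally, fix $b$. For large $n_0$, the modes $|n|>n_0$ contribute at most $Cn_0^{-1/2}+C\sum_{|n|>n_0}|x_n|$ to $\sup_t|\Psi(t)|_1$, and the other modes are equicontinuous. Along a convergent sequence of data the solutions are therefore relatively compact in this norm. Every limit solves the limiting equation, so uniqueness gives continuity. This proves (A).

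\medskip

Let us proceed to the nonlinear equation~\eqref{P}. We shall construct solutions whose boundary values are nearly prescribed. Some auxiliary variables are left free, so that one fixed-point argument can determine all of them at the end.

\begin{quote}
{\bf (B)} {\it Let $N\geq1$ and $\ell,\Lambda,\epsilon>0$. For every sufficiently large integer $\tau$ there exist a constant $R$, a non-empty weakly compact convex set ${\cal Q}$ in a separable Hilbert space, and a finite sum
\[
w=\sum_j\eta_je^{b_j\zeta}E_j,\qquad \eta_j>0,\quad\sum_j\eta_j\leq\epsilon,
\]
with positive integers $b_j$ and diagonal matrix units $E_j$, such that the following holds. There are maps $P(x,f,\alpha)$ and $\Theta(x,f,\alpha)\in{\cal Q}$, defined for $x$ with frequencies $\leq\tau$ and $|x|_1\leq\Lambda$, for $\|f\|_\infty\leq\Lambda$ and for $\alpha\in{\cal Q}$, which satisfy
\begin{equation}
\|P\|_\infty+\langle P\rangle_1\leq R,\qquad|P(0)-x-\partial w(0)|_1\leq\epsilon .
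\label{B}
\end{equation}
They are continuous for the norms $|x|_1$ and $\sup_t|P(t)|_1$ and the weak topologies on $f$ and ${\cal Q}$. Whenever $\Theta(x,f,\alpha)=\alpha$, the function $P$ solves Eq.~\eqref{P}.}
\end{quote}

Here and below the argument $0$ means restriction to $t=0$. We argue by induction on $N$. For $N=1$ we take $w=0$, a single point for ${\cal Q}$, and
\[
P_n=e^{nt}x_n+2\int_0^te^{n(t-t')}f_n\,dt'\ \ (n\leq\tau),\qquad
P_n=-2\int_t^\ell e^{n(t-t')}f_n\,dt'\ \ (n>\tau).
\]
The boundary error is at most $2\Lambda\int_0^\ell(\sum_{n>\tau}e^{-2nt})^{1/2}dt=O(\Lambda\tau^{-1/2})$. The first bound in Eq.~\eqref{B} and the continuity follow as for part (1) of the kernel above, with constants depending on $\tau$.

For $N\geq2$ we divide matrices into blocks of sizes $1$ and $N-1$. The symbols $\parallel$, $+$ and $-$ denote the block-diagonal, upper right and lower left parts. Let $E={\rm diag}(1,0,\dots,0)$, $w_1=\eta e^{b\zeta}$ and $m=\partial w_1$, so that $|m|=M$. We write
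\[
P=mE+\beta+W,\qquad W=p+q^*,
\]
where $\beta$ is block-diagonal and $p,q$ are upper right blocks. Equation~\eqref{P} becomes
\begin{gather}
\db p+\tfrac12(mq-\bar mp)=S_+,\qquad\db q^*-\tfrac12(mp^*-\bar mq^*)=S_-,\label{off}\\
\db\beta+\tfrac12[\beta,\beta^*]+\tfrac12[W,W^*]=f_\parallel,\label{diag}
\end{gather}
where $S_\pm=\big(f-\frac12[\beta,W^*]-\frac12[W,\beta^*]\big)_\pm$. We substitute
\[
p=e^{(\bar w_1-w_1)/2}m^{1/2}\Psi_1,\qquad q=e^{(\bar w_1-w_1)/2}\bar m^{1/2}\Psi_2 .
\]
The square roots are single-valued because $b$ is even. Equations~\eqref{off} turn into ${\cal D}\Psi={\cal V}_\beta\Psi+M^{-1/2}\tilde f$. Here $\tilde f$ equals $2(f_+,f_-^*)$ up to phase factors, and
\[
{\cal V}_\beta\Psi=-\big([\Psi_1,\beta^*]+e^{-ib\varphi}[\beta,\Psi_2],\ \ e^{ib\varphi}[\Psi_1,\beta^*]+[\beta,\Psi_2]\big).
\]

The term $[W,W^*]$ in Eq.~\eqref{diag} is large, but it is a derivative up to small terms. Put $\hat\beta=[p,q^*]/m=[\Psi_1,\Psi_2^*]$. Since $[W,W^*]=[p,p^*]-[q,q^*]$, Eqs.~\eqref{off} give
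\[
\db\hat\beta=\tfrac12[W,W^*]+m^{-1}\big([S_+,q^*]+[p,S_-]\big).
\]
(For $N=2$ and $f=0$ this is closely related to the holomorphy of the Hopf differential ${\rm tr}\,P^2$.) Thus, with $\gamma=\beta+\hat\beta$, Eq.~\eqref{diag} is equivalent to
\begin{gather}
\db\gamma+\tfrac12[\gamma,\gamma^*]=f_\parallel+\hat f,\label{gam}\\
\hat f=\tfrac12\big([\gamma,\gamma^*]-[\beta,\beta^*]\big)+m^{-1}\big([S_+,q^*]+[p,S_-]\big).\nonumber
\end{gather}
This is Eq.~\eqref{P} for the two diagonal blocks.

We choose the parameters in the following order. First apply (B) to the two blocks, with $\Lambda+1$ and $\epsilon/8$ in place of $\Lambda$ and $\epsilon$. For every large $\tau$ this gives block-diagonal objects $w_0$, ${\cal Q}_0$, $\Theta_0$ and a map $\gamma$, with a bound on $\|\gamma\|_\infty+\langle\gamma\rangle_1$. Next fix $\eta\leq\min(1/2,\epsilon/4,\epsilon/(16\Lambda))$. Finally take $b\geq2\tau$ large. Put $w=w_0+w_1E$ and
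\[
{\cal Q}={\cal Q}_0\times\{(\beta',f')\ \mbox{block-diagonal}:\ \|\beta'\|_\infty+\langle\beta'\rangle_{1/b}\leq1,\ \|f'\|_\infty\leq1\},
\]
where the second factor carries the weak $L^2$ topology.

Given $\alpha=(\alpha_0,\beta',f')$, let $\gamma=\gamma(x_\parallel,f_\parallel+f',\alpha_0)$. Let $\Psi$ be given by (A), with the potential ${\cal V}_{\gamma-\beta'}$, the source $\tilde f$ and the boundary data
\[
\eta^{-1/2}\big(e^{-ib\varphi/2}x_+,\ e^{ib\varphi/2}x_-^*\big).
\]
By Eq.~\eqref{prod} the bound on the potential is independent of $b$. The frequency condition holds because $b\geq2\tau$. From $\Psi$ we form $W$, $\hat\beta$, $\beta=\gamma-\hat\beta$, $\hat f$ and $P$, and we put
\[
\Theta=\big(\Theta_0(x_\parallel,f_\parallel+f',\alpha_0),\hat\beta,\hat f\big).
\]
Equation~\eqref{lin} gives
\begin{gather*}
\|\hat\beta\|_\infty+\langle\hat\beta\rangle_{1/b}\leq C\|\Psi\|_\infty\|\Psi\|_{(0)}\leq Cb^{-1/3},\\
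\|\hat f\|_\infty\leq C\big(\|\Psi\|_\infty^2+b^{-1/2}\|\Psi\|_\infty\big)\leq Cb^{-2/3}.
\end{gather*}
Hence $\Theta\in{\cal Q}$ for large $b$. At $t=0$ we have $|e^{(\bar w_1-w_1)/2}-1|_1\leq2\eta$, so Eq.~\eqref{lin} also gives
\[
|W(0)-x_+-x_-|_1\leq4\eta\Lambda+Cb^{-1/3},\qquad|\hat\beta(0)|_1\leq C/b .
\]
Together with the error $\epsilon/4$ of $\gamma$, this proves the second bound in Eq.~\eqref{B}. The first holds with a constant depending on the now fixed $b$, because $\Psi$ and $\hat\beta$ are bounded in $\|\cdot\|_{(0)}$ and the other factors are smooth. Continuity follows from (A), since $f$ enters $\hat f$ linearly. When $\Theta=\alpha$, Eqs.~\eqref{off} and~\eqref{gam} hold, and hence so does Eq.~\eqref{P}. The product rule used for $\hat\beta$ is legitimate, since $p$ and $q^*$ are continuous with bounded $\db$-derivatives. This proves (B).

\medskip

Now we return to the gauge fields. We need the standard fact that
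\begin{equation}
L_A:\ W^{2,6}(\Sigma_0)\to L^6(\Sigma_0)\quad\mbox{has a bounded right inverse}
\label{onto}
\end{equation}
for every smooth $A$ and every smooth compact domain $\Sigma_0\subset\Sigma$, on u($N$)-valued or su($N$)-valued functions. The argument is that of Ref.~\cite{lax}. The Dirichlet problem is Fredholm, so it suffices to show that $L_A$ is onto, and its range is closed. A function $\phi$ that annihilates the range, extended by zero, solves the adjoint equation on $\Sigma$. It is therefore smooth and obeys $|\triangle\phi|\leq C(|\phi|+|d\phi|)$ locally. By Aronszajn's unique continuation theorem~\cite{aron}, such a function vanishes identically if it vanishes on an open set.

\begin{quote}
{\bf (C)} {\it Let $\Sigma_0\subset\Sigma_1$ be compact domains with real-analytic boundaries, where $\Sigma_1$ is obtained by attaching an annulus along each boundary curve of $\Sigma_0$. Suppose that $\dv A=0$ on $\Sigma_0$. Then Eq.~\eqref{L} has smooth {\rm SU($N$)}-valued solutions in the interior of $\Sigma_1$ which are arbitrarily $C^1$-close to $1$ on any given compact subset of the interior of $\Sigma_0$.}
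\end{quote}

All the annuli are treated simultaneously, and we suppress their index. Each is conformal to some $Z$. By reflection, the coordinate $\zeta$ extends to a collar $-4h\leq t\leq0$ in $\Sigma_0$, which we take disjoint from the given compact set. Let $\vartheta(t)$ be a smooth cutoff, equal to $1$ for $t\geq-h$ and to $0$ for $t\leq-2h$. Put $x_0=\frac12(A_t-iA_\varphi)(0)$. Fix $\Lambda\geq|x_0|_1+1$ which also bounds the entries of all unitary conjugates of $F_{t\varphi}$ on $Z$. We apply (B) with $\delta=\epsilon+1/\tau$ small. In this step the constants $C$ depend only on $A$ and the geometry.

Let $y$ be a trigonometric polynomial with frequencies $>\tau$ and $|y|_1\leq1$. On $\Sigma_0$ we seek a U($N$)-valued solution of the form
\[
U=e^\xi U_1,\qquad U_1=e^{\vartheta({\sf y}-{\sf y}^*)}e^{\vartheta(w-w^*)},\qquad{\sf y}=\sum_n\frac{y_n}{n}e^{n\zeta}.
\]
For $t\leq0$ we have $|{\sf y}(t)|_1+|w(t)|_1\leq\delta$ and $|\partial{\sf y}(t)|_1\leq e^{\tau t}$, and $\int_{-\infty}^0|\partial w(t)|_1dt\leq\epsilon$. The functions ${\sf y}$ and $w$ are holomorphic. Thus the Laplacian of each exponent contains only cutoff terms, which are $O(\delta)$. It follows that ${\sf j}=dU_1\,U_1^{-1}$ satisfies
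\[
\int_{-2h}^0\big(|{\sf j}(t)|_1+|\dv{\sf j}(t)|_1\big)dt\leq C\delta .
\]
Equation~\eqref{L} reads $\dv A^{e^\xi}+[A_i^{e^\xi},{\sf j}_i]+\dv{\sf j}=0$. With $\Phi(s)=(1-e^{-s})/s$, it takes the form
\begin{equation}
L_A\xi=Q(\xi,d\xi)-\Phi(\ad\xi)^{-1}\big([A_i^{e^\xi},{\sf j}_i]+\dv{\sf j}\big),
\label{in}
\end{equation}
where $Q$ is smooth and vanishes to second order at $\xi=d\xi=0$.

We solve Eq.~\eqref{in} in the norm $\|\xi\|_{C^1(\Sigma_0)}+\sup_{-2h\leq t\leq0}|d\xi(t)|_1$. Sources in $L^6$ are inverted by~\eqref{onto}. Indeed $W^{2,6}\subset C^{1,2/3}$, and by Bernstein's theorem a H\"older norm of exponent above $1/2$ dominates $|\cdot|_1$. For a source $S$ supported in $t\geq-2h$, we first solve $\triangle\xi=S$ in the collar with the kernels $-e^{-|n||t-t'|}/(2|n|)$, or $|t-t'|/2$ for $n=0$. This gives $|\xi(t)|_1+|d\xi(t)|_1\leq C\int|S(t')|_1dt'$. We cut this solution off in $-4h<t<-2h$ and remove the remaining bounded error by~\eqref{onto}.

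With these right inverses, Eq.~\eqref{in} is a contraction on a ball of radius $C\delta$. Its solution $\xi$ depends continuously on $y$. The $d\zeta$ component of $A^U$ at $t=0$ is
\begin{equation}
x_0+y+\partial w(0)+e_1(y),\qquad|e_1(y)|_1\leq C\delta,
\label{trace}
\end{equation}
where $e_1$ is continuous.

On $Z$ we take $P=P(x,f,\alpha)$ from (B) and put $B=P\,d\zeta-P^*d\bar\zeta$. We continue $U$ to $Z$, as a unitary matrix, by
\begin{equation}
\partial_tU=UB_t-A_tU .
\label{tr}
\end{equation}
Let $e_2=P(0)-x-\partial w(0)$ and $e=x_0+e_1-e_2$. Let $\Pi_\leq$ and $\Pi_>$ be the projections on the frequencies $-n_0\leq n\leq\tau$ and $\tau<n\leq n_0$, where $n_0$ is large. Restrict $x$ and $y$ to the ranges of these projections, and consider the map
\[
(x,y,f,\alpha)\longmapsto\Big(\Pi_\leq e,\ -\Pi_>e,\ -\frac i4U^{-1}F_{t\varphi}U,\ \Theta(x,f,\alpha)\Big).
\]
For small $\delta$ it preserves the set $|x|_1\leq\Lambda$, $|y|_1\leq1$, $\|f\|_\infty\leq\Lambda$, $\alpha\in{\cal Q}$. This set is convex and compact in the topologies of (B), and the map is continuous. By the Schauder--Tychonoff theorem it has a fixed point.

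At a fixed point, extend $B$ and $P$ to $t<0$ by $B=A^U$. Then
\begin{equation}
\db P+\tfrac12[P,P^*]=-\tfrac i4U^{-1}F_{t\varphi}U
\label{fin}
\end{equation}
holds on both sides of $t=0$. By Eq.~\eqref{trace}, the jump of $P$ across $t=0$ is $-(1-\Pi_\leq-\Pi_>)e$.

Now let $n_0\to\infty$, keeping $\epsilon$, $\tau$ and the objects in (B) fixed. The jumps are bounded and tend weakly to zero. The functions $P$ are uniformly bounded and their $\db$-derivatives are bounded measures, so a subsequence converges in $L^2$. On $\Sigma_0$ both $dU$ and $\triangle U$ are bounded, so we may assume that $U$ converges uniformly there, and in $C^1$ on interior compact sets. By Eq.~\eqref{tr} it then converges in $L^2$ on $Z$. In the limit, Eq.~\eqref{fin} holds across $t=0$. Hence $P$, and by Eq.~\eqref{tr} also $U$, lie locally in $W^{1,p}$ for all finite $p$.

Equation~\eqref{fin} says that $\dv B=0$ and $F^B=U^{-1}FU$. For $X=UB_\varphi-A_\varphi U-\partial_\varphi U$, Eq.~\eqref{tr} therefore gives
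\[
\partial_tX=XB_t-A_tX+UF^B_{t\varphi}-F_{t\varphi}U=XB_t-A_tX .
\]
Since $X=0$ for $t<0$, it vanishes everywhere, so $B=A^U$. Thus $U$ solves Eq.~\eqref{L}, and it is smooth by elliptic regularity. Outside the collars $\|U-1\|_{C^1(\Sigma_0)}\leq C\delta$.

On $\Sigma_0$, and hence on $\Sigma_1$, we have $\det U=e^{i\theta}$ with a single-valued phase $\theta$, which is small outside the collars. The trace of Eq.~\eqref{L} shows that $\theta$ is harmonic. Therefore $Ue^{-i\theta/N}$ is an SU($N$)-valued solution. This proves (C).

\medskip

To derive (I) we use an exhaustion, as is customary in the theory of minimal surfaces~\cite{afl}. Since SU($N$) is connected and simply connected, the given solution extends from a neighbourhood of $K$ to a smooth gauge transformation on $\Sigma$. After applying it, we may assume that the given solution is $1$. Thus $\dv A=0$ on a smooth compact domain $K_0$ which contains $K$ in its interior and whose complement has no relatively compact component.

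Let $\Sigma_1$ be a larger domain of the same kind, with analytic boundary. It is obtained from $K_0$ by attaching handles of index $0$ and $1$. Hence it is a regular neighbourhood of the union of $K_0$ and a finite graph. Let $O$ be a thin open neighbourhood of this union. Then $\|{\bf 1}_O\dv A\|_{L^6}$ is as small as we wish. By~\eqref{onto} and the implicit function theorem, the equation
\[
\dv A^{e^\xi}=(1-{\bf 1}_O)\dv A
\]
has a small solution $\xi\in W^{2,6}(\Sigma_1)$. It is smooth in $O$, and $A^{e^\xi}$ obeys the Landau condition there.

Choose a thinner regular neighbourhood $\Sigma_0\subset O$ with analytic boundary, and extend $e^\xi$ smoothly from a neighbourhood of $\Sigma_0$ to $\Sigma$. Applying (C) to the transformed field, we obtain a solution in the interior of $\Sigma_1$ which is $C^1$-close to $1$ on $K_0$. By interior elliptic estimates it is close to $1$ on $K$ in any prescribed $C^j$ norm. We repeat this along an exhaustion of $\Sigma$, with summable errors in norms of increasing order. The solutions converge smoothly on compact sets, and (I) follows.

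For (II), take an exhaustion by such domains $K_j$. On $K_{j+1}$ we have $\dv A^{\exp(s\chi)}=O(s^2)$. By~\eqref{onto} and the implicit function theorem, for small $s$ there is an exact solution $\exp(s\chi+O(s^2))$ on $K_{j+1}$. By interior estimates it differs from $1+s\chi$ by at most $C_js^2$ in $C^j(K_j)$. By (I) there is a global solution within $s^2$ of it in the same norm. We let $j=j(s)\to\infty$ so slowly that $C_{j(s)}s\to0$, and (II) follows.

Note that the proof gives no control of the copies at the ends of $\Sigma$, so they are not claimed to be normalizable. Nor do we claim that $U_s$ is continuous in $s$ away from $s=0$. The field $A$ is a given background and need not solve the source-free Yang--Mills equations.

\medskip

Let us finally look at the cases singled out in Ref.~\cite{k}.
\hfil\break
(1) For $a=1$ the field~\eqref{A} is a uniform colour-magnetic field. Regard it as a 4-dimensional field, independent of $x^0$ and $x^3$, with $A_0=A_3=0$. Then $\chi_\psi\cos\omega(x^3-x^0)$ is a zero mode in the Lorenz gauge for every $\omega$. The tachyonic equation with $m^2=-g_1$ is here an equation for residual gauge functions.
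\hfil\break
(2) For $a=1/2$ and $a=3/2$ the magnetic fields are $g_{1/2}T_3/(4\rho)$ and $9g_{3/2}\rho\,T_3/4$. In both cases $T_1$ and $T_2$ change sign across the cut, while $F$ is single-valued. Configurations with several sources are included as well. Equations~\eqref{H} and~\eqref{chi} use only that $u+iv$ is a local conformal coordinate. We may therefore take $u+iv=\int\sqrt{\phi(z)}\,dz$ for a rational function $\phi$, with the potential $-k^2|\phi|$, on the plane with the zeros and poles of $\phi$ removed. A simple pole is a source with $a=1/2$, and a simple zero is a source with $a=3/2$. The choices $\phi=(z^2-1)^{-1}$, $z^2-1$ and $z(z^3-1)$ give two-source and three-armed configurations like those sketched in Ref.~\cite{k}. By (II), all their zero-energy states are tangent to exact copies.

Note finally that in this realization the gauge group is not determined by $a$: every SU($N$) with $N\geq2$ occurs for every $a\neq0$. The value of $a$ fixes the rotation across the cut, which acts trivially on $A$ exactly when $a$ is an integer.

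\end{document}
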